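\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\title{\bf A direct construction of vertex tensor categories for affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Fix an affine Lie algebra and a positive integer $k$. The finite direct sums of its standard modules of level $k$ form a braided tensor category. Moore and Seiberg \cite{MS} derived this structure from an assumed operator product expansion, that is, from the associativity of intertwining operators. Huang and Lepowsky \cite{HL} proved the associativity, and obtained a vertex tensor category, for every vertex operator algebra $V$ that has a tensor product of algebras $L(k,0)$ as a conformal subalgebra. Such a $V$ need not be rational. We give a short direct proof of their theorem in the same generality.

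The proof in \cite{HL} checks the hypotheses of the general theory in \cite{HL1}, \cite{HL2}, \cite{H1} and \cite{H2}, where most of the work is done. That theory has since been extended in \cite{H5}, \cite{HLZ} and \cite{H6}. Two proofs outside it are the closest to ours. Miyamoto \cite{Mi2} treats $C_1$-cofinite modules. He derives Fuchsian systems for products and for iterates, shows that the expansion of a product defines a new pair of intertwining operators, and then proves the pentagon identity. Moriwaki \cite{Mo} expands conformal blocks in several variables adapted to binary trees and obtains an action of the parenthesized braid operad. For rational $C_2$-cofinite algebras he then represents the blocks by tensor products, using Zhu's algebra and Frenkel--Zhu bimodules. These works cover algebras that we do not, and we make use of the special features of the affine case.

Our proof has three steps.
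\begin{enumerate}
\item Conformal blocks can be composed (Theorem \ref{comp}). An estimate in one scaling variable gives all the convergence that is needed.
\item The coefficients of a lower truncated series satisfying the Jacobi identity for intertwining operators always span a weak module (Lemma \ref{inherit}). The proof consists in cancelling a polynomial.
\item Consequently every block with three inputs factors through the tensor product of two of them (Theorem \ref{fact}).
\end{enumerate}
Blocks are symmetric in their inputs, so the last step gives both directions of associativity, and commutativity, at once. The coherence axioms follow from uniqueness in a universal property. We need no compatibility condition, no Zhu algebra, no comparison of dimensions and no theory of singular points in several variables. Tensor products of affine algebras and their extensions require no separate treatment.

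Many of the ingredients are old. Blocks are defined by Ward identities as in \cite{TUY}, and the use of the Knizhnik--Zamolodchikov equations \cite{KZ} to prove convergence is due to Tsuchiya and Kanie \cite{TK}. The bound on poles in Lemma \ref{reduce} is the observation behind the extension property in \cite{HL}. The action on a dual space in Theorem \ref{fact} comes from \cite{KL} and \cite{HL1}, and building the intermediate module from expansion coefficients comes from \cite{H1} and \cite{Mi2}. Lemma \ref{inherit} does the job of the main theorem on compatible functionals in \cite{HL1} (see also \cite{Li}); its proof is a variant of a familiar locality argument (cf.\ \cite{DL}). The construction of the tensor product by maximality follows \cite{Mi1}. For coherence by representability see \cite{He} and \cite{Mo}, and for markings of spheres see \cite{MS} and \cite{BK}. What is offered here is the shorter route through these ideas.

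We assume the basic formal calculus of \cite{FHL}. Beyond it we quote the complete reducibility theorem for affine vertex operator algebras and the form of the solutions of an ordinary differential equation at a simple pole. The passage to arbitrary local coordinates also uses framed braids and the coherence theorem for balanced categories. No result of \cite{HL}, or of the general tensor product theory, enters the proofs.

Section 1 recalls the representation theory. Section 2 introduces blocks and composes them. Section 3 constructs the tensor product and proves factorization. The main results are in Section 4.

\section{Affine vertex operator algebras and their extensions}

Let $\g=\g_1\oplus\cdots\oplus\g_d$ be a sum of finite-dimensional simple Lie algebras, let $k_1,\dots,k_d\in\N$, and put
\[
A=L_{\g_1}(k_1,0)\otimes\cdots\otimes L_{\g_d}(k_d,0).
\]
Throughout, $V$ is a vertex operator algebra containing $A$ as a subalgebra with the same Virasoro element $\omega$. We write $Y(v,x)=\sum v_px^{-p-1}$ and identify $a\in\g$ with $a(-1)\one$.

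A {\it weak module} is a space with vertex operators satisfying lower truncation, the vacuum property and the Jacobi identity. A {\it module} is also graded by eigenvalues of $L(0)$, with finite-dimensional weight spaces and weights bounded below. For a module $W$, we denote by $W'$ the contragredient, by $\overline W=(W')^*$ the product of the weight spaces, and by $\pi_h$ the projection to weight $h$. Vectors are taken to be homogeneous whenever their weights are mentioned.

\begin{theo}[\cite{FZ}, \cite{DLM}]\label{reg}
Every weak $A$-module is a direct sum of irreducible $A$-modules. There are finitely many irreducible $A$-modules up to isomorphism, namely the tensor products of standard modules of levels $k_1,\dots,k_d$.
\end{theo}

In particular, $L(0)$ is diagonalizable on every weak $V$-module, with eigenvalues in $\frac1D\N$ for a fixed integer $D$. A weak $V$-module is a module exactly when it has finite length over $A$.

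For a module $W$ let
\[
T(W)=\{w\in W\mid a_pw=0\ \text{for all }a\in\g,\ p>0\}.
\]
This space is graded, finite-dimensional and $\g$-stable, and it generates $W$ under the operators $a_{-r}$, $r>0$. Choose an orthonormal basis of each $\g_s$, divide it by $(k_s+h_s^\vee)^{1/2}$, and let $e$ run over the union of these bases. The Sugawara formula gives
\begin{equation}\label{sug}
L(-1)w=\sum_e e_{-1}e_0w\qquad(w\in T(W)).
\end{equation}

\section{Composition of conformal blocks and the KZ equations}

For $v\in V$, a rational function $f(\zeta)$ and $z\in\C$, put
\[
v[f]_z=\Res_xf(z+x)Y(v,x),\qquad v[f]_\infty=\Res_xf(x)Y(v,x),
\]
where $f$ is expanded in ascending powers of $x$ in the first formula and in descending powers in the second. The first operator acts on $W$. The second acts on $\overline W$, and its transpose $w'\mapsto w'v[f]_\infty$ acts on $W'$. On a given vector of $W$ or $W'$ these are finite sums. A superscript $(i)$ denotes action on the $i$th tensor factor.

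For $n\ge2$ let $X_n\subset\C^n$ be the set of $n$-tuples of distinct points, and let $R_n=\C[z_i,(z_i-z_j)^{-1}]$.

\begin{defi}
Let $W_0,\dots,W_n$ be $V$-modules. A {\it block} on an open subset of $X_n$ is a family of linear maps
$\Phi(\,\cdot\,;z):W_1\otimes\cdots\otimes W_n\to\overline{W_0}$
with holomorphic matrix coefficients, such that
\begin{align}
v[f]_\infty\Phi(w;z)&=\sum_i\Phi(v[f]_{z_i}^{(i)}w;z),\label{W}\\
\partial_{z_i}\Phi(w;z)&=\Phi(L(-1)^{(i)}w;z)\label{D}
\end{align}
for all $v\in V$ and all rational $f$ with poles only at $z_1,\dots,z_n,\infty$. We call $W_1,\dots,W_n$ the {\it inputs} and $W_0$ the {\it output}. The space of germs of blocks at $z$ is denoted by $\B_z(W_1,\dots,W_n;W_0)$.
\end{defi}

The inputs may be permuted together with the points. By partial fractions, it suffices to impose the Ward identity (\ref{W}) for $f=(\zeta-z_j)^r$, $r\in\Z$. It is then a linear relation over $R_n$ among finitely many matrix coefficients. It therefore makes sense for any linear map from $W_0'\otimes W_1\otimes\cdots\otimes W_n$ to an $R_n$-module.

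Taking $v=\omega$ and $f=1,\zeta$, we obtain
\begin{equation}\label{cov}
\sum_i\partial_{z_i}\Phi=L(-1)\Phi,\qquad
\pi_h\Phi(w;tz)=t^{h-\wt w}\pi_h\Phi(w;z).
\end{equation}
Put $T=T(W_0')\otimes T(W_1)\otimes\cdots\otimes T(W_n)$ and $\Omega_{ij}=\sum_ee_0^{(i)}e_0^{(j)}$.

\begin{lemma}\label{reduce}
Let $\phi$ be a linear map from $W_0'\otimes W_1\otimes\cdots\otimes W_n$ to an $R_n$-module, satisfying the Ward identities.
\begin{enumerate}
\item Each $\phi(w'\otimes w_1\otimes\cdots\otimes w_n)$ is an $R_n$-linear combination of values of $\phi$ on $T$. The coefficients have poles of order at most $\wt w_i+\wt w_j$ along $z_i=z_j$.
\item For $\tau\in T$,
\begin{equation}\label{KZ}
\phi(L(-1)^{(i)}\tau)=\sum_{j\ne i}\frac{\phi(\Omega_{ij}\tau)}{z_i-z_j}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the total weight. Suppose that $w_i=a_{-r}u$ with $r>0$. Apply (\ref{W}) with $v=a$, $f=(\zeta-z_i)^{-r}$ and $u$ in place of $w_i$. The term at $z_i$ is the given value. In the other terms, either $w'$ is replaced by $a_pw'$ with $p\ge r$, and the coefficient is a polynomial; or some $w_j$ is replaced by $a_pw_j$ with $p\ge0$, and the coefficient is a multiple of $(z_i-z_j)^{-r-p}$. If instead $w'=a_{-r}u'$, use $f=\zeta^r$; only polynomial coefficients and operators $a_p$ with $p\ge0$ appear.

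In each step the total weight drops and no individual weight rises. A pole along $z_i=z_j$ is accompanied by a drop in $\wt w_i+\wt w_j$ equal to its order. Since weights are nonnegative, part 1 follows. Part 2 is the step with $r=1$, applied to (\ref{sug}).
\end{proof}

\begin{corol}\label{cont}
A germ of a block is determined by its value at its base point, and it continues analytically as a block along every path in $X_n$. Moreover $\dim\B_z\le\dim T$.
\end{corol}

\begin{proof}
By (\ref{D}), the value at a point determines all derivatives there. By Lemma \ref{reduce}, that value is determined by its restriction to $T$. By (\ref{D}) and (\ref{KZ}), the restriction of a block to $T$ solves the KZ equations. These form a linear system with coefficients holomorphic on $X_n$, so the solution continues along every path. Lemma \ref{reduce} continues the other matrix coefficients, and (\ref{W}) and (\ref{D}) persist by the identity theorem.
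\end{proof}

In components, the Jacobi identity for an intertwining operator $\Y$ of type $\binom{W_0}{W_1\,W_2}$ says that for $f=\zeta^p(\zeta-x)^q$, $p,q\in\Z$,
\begin{equation}\label{Jac}
\sum_{k\ge0}\binom qk(-x)^kv_{p+q-k}\Y(w_1,x)w_2
=\Y(v[f]_xw_1,x)w_2+\Y(w_1,x)v[f]_0w_2.
\end{equation}
A {\it $P(z)$-intertwining map} is a linear map $W_1\otimes W_2\to\overline{W_0}$ satisfying (\ref{W}) at the single point $(z,0)$.

\begin{propo}\label{two}
Fix $z\ne0$ and $\log z$. The assignment
\[
\Y\longmapsto\Phi(w_1,w_2;z_1,z_2)=e^{z_2L(-1)}\Y(w_1,z_1-z_2)w_2
\]
and evaluation at $(z,0)$ are bijections from intertwining operators to $\B_{(z,0)}$, and from $\B_{(z,0)}$ to $P(z)$-intertwining maps.
\end{propo}

\begin{proof}
For $z_2=0$, (\ref{W}) is (\ref{Jac}). The general case follows by conjugating with $e^{z_2L(-1)}$. The $L(-1)$-derivative and commutator formulas give (\ref{D}). Evaluation is injective by Corollary \ref{cont}. The composite of the two maps has the inverse
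\[
F\longmapsto\Y(w_1,x)w_2=\sum_h(x/z)^{h-\wt w_1-\wt w_2}\pi_hF(w_1\otimes w_2).
\]
Indeed, each weight component of (\ref{Jac}) is then homogeneous in $x$ and holds at $x=z$. The derivative property is (\ref{W}) for $v=\omega$ and $f=\zeta$.
\end{proof}

Call $(z,\xi)\in X_n\times X_m$ {\it admissible at $i$} if $|\xi_a|<|z_j-z_i|$ for all $a$ and all $j\ne i$. Such pairs form a connected open set, as one sees by shrinking $\xi$. Put
\[
z\circ_i\xi=(z_1,\dots,z_{i-1},z_i+\xi_1,\dots,z_i+\xi_m,z_{i+1},\dots,z_n).
\]

\begin{theo}[composition]\label{comp}
Let $(z,\xi)$ be admissible at $i$. Let $\Phi$ and $\Psi$ be germs of blocks at $z$ and $\xi$, the output of $\Psi$ being the $i$th input of $\Phi$. Then
\begin{equation}\label{series}
\sum_h\langle w',\Phi(w_1,\dots,\pi_h\Psi(u;\xi),\dots,w_n;z)\rangle
\end{equation}
converges absolutely and uniformly near $(z,\xi)$. Its sum is the matrix coefficient of a germ of a block $\Phi\circ_i\Psi$ at $z\circ_i\xi$.
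\end{theo}

\begin{proof}
Choose $\rho>1$ and a compact neighborhood of $(z,\xi)$ on which the germs are defined and $\rho|\xi_a|<|z_j-z_i|$. Let $\mathcal O$ be the ring of functions holomorphic near this neighborhood. Insert the formal series
\[
\Psi_t(u)=\sum_ht^{h-\wt u}\pi_h\Psi(u;\xi)
\]
into the $i$th input of $\Phi$. This gives a linear map $S$ with values in $\mathcal O((t^{1/D}))$. The latter is an $R_{n+m-1}$-module, by substitution of $z\circ_it\xi$ and expansion in $t$.

{\it The map $S$ satisfies the Ward identities.} By (\ref{cov}), $\Psi_t$ satisfies them at the point $t\xi$. There are two kinds of test function.

First let $f=(\zeta-z_i-t\xi_a)^r$. Expand it as $\sum_k\binom rk(-t\xi_a)^k(\zeta-z_i)^{r-k}$ and apply (\ref{W}) for $\Phi$ term by term. The terms at $\infty$ and at $z_j$, $j\ne i$, are the required ones. The term at $z_i$ applies $v[(\zeta-t\xi_a)^r]_\infty$ to $\Psi_t(u)$. By (\ref{W}) for $\Psi_t$, it is the sum of the required terms at the points $z_i+t\xi_b$.

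Next let $f=(\zeta-z_j)^r$ with $j\ne i$. After applying (\ref{W}) for $\Phi$, we need only
\begin{equation}\label{regular}
v[f]_{z_i}\Psi_t(u)=\sum_b\Psi_t(v[f]^{(b)}_{z_i+t\xi_b}u),
\end{equation}
which holds for any $f$ regular at $z_i$. To see this, write $f(z_i+x)=\sum_{k\ge0}c_kx^k$, and sum the Ward identities
\[
v_k\Psi_t(u)=\sum_b\sum_{l\ge0}\binom kl(t\xi_b)^{k-l}\Psi_t(v_l^{(b)}u)
\]
with coefficients $c_k$. Only finitely many $l$ contribute, so the sum converges $t$-adically.

{\it Convergence.} We have $\partial_t\Psi_t(u)=\sum_a\xi_a\Psi_t(L(-1)^{(a)}u)$. Hence, by (\ref{KZ}), the restriction $\sigma=\sum_r\sigma_rt^r$ of $S$ to $T$ satisfies
\[
t\partial_t\sigma=\sigma B(t),\qquad
B(t)=\sum_{a<b}\Omega_{ab}+\sum_{a}\sum_{j\ne i}\frac{t\xi_a}{z_i+t\xi_a-z_j}\,\Omega_{aj}.
\]
Here $a,b$ label the inputs of $\Psi$, and $j$ labels the remaining inputs of $\Phi$. Write $B=\sum B_kt^k$. In the supremum norm on our neighborhood, $\|B_k\|\le C\rho^{-k}$ for some $C$. Put $\alpha_r=\rho^r\|\sigma_r\|$ and $s_r=\sum_{k\ge0}\alpha_{r-k}$. The recursion $r\sigma_r=\sum_{k\ge0}\sigma_{r-k}B_k$ gives
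\[
(r-C)\alpha_r\le Cs_{r-1},\qquad\text{so}\qquad
s_r\le\Bigl(1+\frac C{r-C}\Bigr)s_{r-1}\quad(r>C).
\]
Thus $\alpha_r$ grows at most polynomially, and $\sigma$ converges for $0<|t|<\rho$, uniformly in $(z,\xi)$. By Lemma \ref{reduce}, so does every value of $S$.

Setting $t=1$ gives the convergence of (\ref{series}), and the Ward identities for its sum. By (\ref{cov}), the sum is annihilated by $\partial_{z_i}-\sum_a\partial_{\xi_a}$, so it is a function of $z\circ_i\xi$. Termwise differentiation gives (\ref{D}).
\end{proof}

Since (\ref{series}) converges locally uniformly, {\it composition commutes with analytic continuation along paths of admissible pairs}. It clearly commutes with module maps and with permutations.

\begin{propo}\label{operad}
In the situation of Theorem \ref{comp}, let $\Xi$ be a germ at a sufficiently small configuration $\eta$. Then
\[
(\Phi\circ\Psi)\circ\Xi=\Phi\circ(\Psi\circ\Xi)
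\quad\text{or}\quad
(\Phi\circ\Psi)\circ\Xi=(\Phi\circ\Xi)\circ\Psi,
\]
according as $\Xi$ is inserted into an input of $\Psi$ or into another input of $\Phi$.
\end{propo}

\begin{proof}
In either case the matrix coefficients of the two sides are $\sum_k\sum_hc_{hk}$ and $\sum_h\sum_kc_{hk}$, with the same terms $c_{hk}$. Here $h$ and $k$ are the weights at the outputs of $\Psi$ and $\Xi$. Replacing $\eta$ by $s\eta$ multiplies $c_{hk}$ by $s^{k-k_0}$, where $k_0$ is the total weight of the vectors inserted into $\Xi$.

Let $s^{1/D}$ run over the unit circle. By Theorem \ref{comp}, the outer sum on the right converges uniformly there, so its Fourier coefficients can be computed term by term. They are the numbers $\sum_hc_{hk}$, which are also the Fourier coefficients of the left side.
\end{proof}

\section{Tensor products and factorization}

\begin{lemma}\label{inherit}
Let $W_1,W_2$ be $V$-modules, and let $H$ be a vector space with arbitrary operators $v_p$ ($v\in V$, $p\in\Z$), linear in $v$. Let $\Y:W_1\otimes W_2\to H\{x\}$ be a linear map satisfying {\rm(\ref{Jac})}, such that each $\Y(w_1,x)w_2$ lies in a finite sum of spaces $x^rH((x))$. Then the span $M$ of the coefficients of these series is a weak $V$-module.
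\end{lemma}

\begin{proof}
For $q=0$, (\ref{Jac}) reads
\begin{equation}\label{commutator}
v_p\Y(w_1,x)w_2=\Y(w_1,x)v_pw_2+\sum_{l\ge0}\binom plx^{p-l}\Y(v_lw_1,x)w_2.
\end{equation}
So $M$ is stable under $v_p$, and $\one_p=\delta_{p,-1}$ on $M$. As $p\to+\infty$, the right side tends to $0$ $x$-adically. Hence each element of $M$ is annihilated by $v_p$ for large $p$.

If $N\ge0$ and $v_lw_1=0$ for $l\ge N$, then (\ref{Jac}) with $q=N$ gives, for every $w_2$,
\begin{equation}\label{local}
(y-x)^NY(v,y)\Y(w_1,x)w_2=(y-x)^N\Y(w_1,x)Y(v,y)w_2.
\end{equation}

Fix $u,v\in V$. Take the difference of the two sides of the Jacobi identity for $Y(u,y_1)$ and $Y(v,y_2)$, and let $J(y_1,y_2)$ be the coefficient of a fixed power of the third variable. It is a finite sum of terms
\[
Y(u,y_1)Y(v,y_2),\qquad Y(v,y_2)Y(u,y_1),\qquad Y(u_lv,y_2),
\]
multiplied by scalar series in $y_1,y_2$. Choose $N$ so that (\ref{local}) holds for the finitely many fields involved, and put $P=(y_1-x)^N(y_2-x)^N$. Moving the fields past $\Y$ one at a time, we get
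\[
P\,J(y_1,y_2)\Y(w_1,x)w_2=P\,\Y(w_1,x)J(y_1,y_2)w_2=0,
\]
because $W_2$ is a module. The series $J(y_1,y_2)\Y(w_1,x)w_2$ is lower truncated in $x$, and $P$ is invertible in $\C[y_1^{\pm1},y_2^{\pm1}][[x]]$. So this series vanishes, and $J=0$ on $M$.
\end{proof}

Call an intertwining operator {\it surjective} if its coefficients span its target. Call a germ $U\in\B_z(W_1,\dots,W_n;M)$ {\it universal} if
\[
\Hom_V(M,W_0)\to\B_z(W_1,\dots,W_n;W_0),\qquad g\mapsto gU,
\]
is bijective for every module $W_0$. Analytic continuation and permutation of inputs preserve universality. Two universal germs with the same inputs and base point differ by a unique isomorphism.

\begin{propo}\label{tensor}
Let $W_1,W_2$ be $V$-modules.
\begin{enumerate}
\item A weak module $M$ that is the target of a surjective intertwining operator on $W_1\otimes W_2$ is a module. Its length over $A$ is bounded in terms of $W_1$ and $W_2$.
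\item There is a surjective intertwining operator on $W_1\otimes W_2$ whose block is universal.
\end{enumerate}
\end{propo}

\begin{proof}
Let $L$ be an irreducible $A$-module. Composition with the given operator embeds $\Hom_A(M,L)$ into the space of $A$-intertwining operators of type $\binom L{W_1\,W_2}$. This space is finite-dimensional, by Corollary \ref{cont} and Proposition \ref{two} for $A$. Theorem \ref{reg} now gives part 1.

Choose a surjective $\Y$ whose target $M$ has maximal length over $A$. Let $\Y_0$ be any intertwining operator on $W_1\otimes W_2$, with target $W_0$. The coefficients of $\Y\oplus\Y_0$ span a submodule of $M\oplus W_0$ that projects onto $M$. By maximality the projection is bijective. So the submodule is the graph of a module map $g$ with $g\Y=\Y_0$, and $g$ is unique because $\Y$ is surjective.
\end{proof}

By Proposition \ref{two}, a universal germ at $(z,0)$ is the same thing as a universal $P(z)$-intertwining map. Thus {\it the $P(z)$-tensor product $W_1\boxtimes_{P(z)}W_2$ exists} for every $z\ne0$. We denote the universal map by $w_1\boxtimes_{P(z)}w_2$, and abbreviate $\boxtimes_{P(1)}$ to $\boxtimes$. The {\it parallel transport} along a path from $z$ to $z'$ is the isomorphism that carries the continuation of the universal germ at $(z,0)$ to the universal germ at $(z',0)$.

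\begin{theo}[factorization]\label{fact}
Let $(z,\xi)\in X_n\times X_2$ be admissible at $i$, and let $U$ be a universal germ at $\xi$. The map $\Phi\mapsto\Phi\circ_iU$ on germs of blocks is injective. For $n=2$ it is bijective.
\end{theo}

\begin{proof}
By permutation and continuation, we may assume that $i=1$, that $\xi=(x,0)$ with $x>0$ small, and that $U$ is given by the operator in Proposition \ref{tensor}. Then $\Phi\circ_1U$ is a convergent series in $x^{1/D}$, obtained by inserting the coefficients of that operator into $\Phi$. These coefficients span, so the map is injective.

Let $n=2$; we may take $z=(1,0)$. Let $\Theta$ be a block with inputs $W_1,W_2,W_3$ and output $W_0$. We study it along $(1+x,1,0)$, $0<|x|<1$.

{\it Expansion.} The restriction $\sigma$ of $\Theta$ to $T$ satisfies
\[
x\partial_x\sigma=\sigma\Bigl(\Omega_{12}+\frac x{1+x}\Omega_{13}\Bigr).
\]
By the classical theory of such systems \cite[Chapter 4]{CL}, $\sigma$ is a finite sum of terms $x^r(\log x)^kg(x)$, with $g$ holomorphic for $|x|<1$. By Lemma \ref{reduce}, every matrix coefficient of $\Theta$ has such an expansion. The additional pole has order at most $\wt w_1+\wt w_2$, {\it independently of $w'$ and $w_3$}. Put $H=(W_0'\otimes W_3)^*$. We obtain a lower truncated series
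\[
\Y(w_1,x)w_2=\sum_{r,k}\mu_{r,k}\,x^r(\log x)^k,\qquad\mu_{r,k}\in H,
\]
with $k$ bounded and $r$ in finitely many cosets of $\Z$, whose value on $w'\otimes w_3$ is the expansion of $\langle w',\Theta(w_1,w_2,w_3;1+x,1,0)\rangle$. By (\ref{D}), it has the $L(-1)$-derivative property.

{\it The intermediate module.} For $f\in\C[\zeta,\zeta^{-1},(\zeta-1)^{-1}]$ and $\mu\in H$, define
\[
(v\langle f\rangle\mu)(w'\otimes w_3)=\mu(w'v[f]_\infty\otimes w_3)-\mu(w'\otimes v[f]_0w_3),
\]
and let $v_p$ act on $H$ as $v\langle(\zeta-1)^p\rangle$. Expand in $x$ the Ward identity for $\Theta$ with test function $(\zeta-1)^p(\zeta-1-x)^q$. The terms at $\infty$ and $0$ give the left side of (\ref{Jac}), and the terms at $1+x$ and $1$ give the right side. Lemma \ref{inherit} applies to the coefficient of each power of $\log x$. So the $\mu_{r,k}$, for all $w_1$ and $w_2$, span a weak $V$-module $M$.

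By (\ref{commutator}) for $L(0)=\omega_1$ and the derivative property,
\[
(L(0)-r-\wt w_1-\wt w_2)\mu_{r,k}=(k+1)\mu_{r,k+1}.
\]
Since $k$ is bounded, $\mu_{r,0}$ is a generalized eigenvector of $L(0)$. But $L(0)$ is diagonalizable on $M$, so $\mu_{r,k}=0$ for $k>0$. Thus $\Y$ is a surjective intertwining operator without logarithms, and $M$ is a module by Proposition \ref{tensor}.

{\it The outer block.} Define $F:M\otimes W_3\to\overline{W_0}$ by
\[
\langle w',F(\mu\otimes w_3)\rangle=\mu(w'\otimes w_3).
\]
The Ward identity for $F$ at $(1,0)$ says that $v\langle f\rangle=v[f]_1$ on $M$. For $f=(\zeta-1)^p$ this is the definition of $v_p$. For $f=\zeta^p$ we have
\begin{align*}
v\langle f\rangle\Y(w_1,x)w_2&=\Y(v[f]_{1+x}w_1,x)w_2+\Y(w_1,x)v[f]_1w_2\\
&=v[f]_1\Y(w_1,x)w_2,
\end{align*}
first by (\ref{W}) for $\Theta$ and then by (\ref{regular}) for $\Y$. So $F$ is a $P(1)$-intertwining map, and by Proposition \ref{two} it is the value of a block $\Phi$.

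The block of $\Y$ is $gU$ for a module map $g$. By construction, $\Theta$ and $\Phi\circ_1(gU)$ agree at $(1+x,1,0)$, so they are equal by Corollary \ref{cont}. Absorbing $g$ into the first input of $\Phi$ proves surjectivity.
\end{proof}

In particular, {\it the composite of two universal germs with two inputs each is universal}.

\section{The vertex tensor category of $V$-modules}

We continue to assume only that $V$ contains $A$ as a conformal subalgebra.

\begin{theo}[convergence]\label{conv}
For intertwining operators of composable types, and for any choices of logarithms, the multiple series
\[
\langle w',\Y_1(w_1,z_1)\cdots\Y_n(w_n,z_n)w_{n+1}\rangle
\]
converges absolutely when $|z_1|>\cdots>|z_n|>0$. The series
\[
\langle w',\Y_4(\Y_3(w_1,z_1-z_2)w_2,z_2)w_3\rangle
\]
converges absolutely when $|z_2|>|z_1-z_2|>0$.
\end{theo}

\begin{proof}
The second series is (\ref{series}) for $z=(z_2,0)$, $i=1$ and $\xi=(z_1-z_2,0)$. For the first, compose the blocks of $\Y_1,\dots,\Y_n$ successively in the last input, with $\xi=(z_j,0)$ at the $j$th step. By induction and locally uniform convergence, the result is a single-valued holomorphic function of $z_1^{1/D},\dots,z_n^{1/D}$ whose Laurent series is the given series. The domain is a Reinhardt domain, so this series converges absolutely.
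\end{proof}

\begin{theo}[associativity]\label{assoc}
Fix $z_1,z_2$ with $|z_1|>|z_2|>|z_1-z_2|>0$, and values of $\log z_1$, $\log z_2$ and $\log(z_1-z_2)$.
\begin{enumerate}
\item Given intertwining operators $\Y_1,\Y_2$ of types $\binom{W_0}{W_1\,W_4}$, $\binom{W_4}{W_2\,W_3}$, there are a module $W_5$ and intertwining operators $\Y_3,\Y_4$ of types $\binom{W_5}{W_1\,W_2}$, $\binom{W_0}{W_5\,W_3}$ such that, for all vectors,
\[
\langle w',\Y_1(w_1,z_1)\Y_2(w_2,z_2)w_3\rangle
=\langle w',\Y_4(\Y_3(w_1,z_1-z_2)w_2,z_2)w_3\rangle.
\]
Conversely, given $\Y_3,\Y_4$, there are $W_4,\Y_1,\Y_2$ for which this holds. The identity persists throughout the region as the logarithms vary continuously.
\item There is a unique isomorphism
\[
W_1\boxtimes_{P(z_1)}(W_2\boxtimes_{P(z_2)}W_3)\to
(W_1\boxtimes_{P(z_1-z_2)}W_2)\boxtimes_{P(z_2)}W_3
\]
whose extension to the completions sends
$w_1\boxtimes_{P(z_1)}(w_2\boxtimes_{P(z_2)}w_3)$ to
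$(w_1\boxtimes_{P(z_1-z_2)}w_2)\boxtimes_{P(z_2)}w_3$.
\end{enumerate}
\end{theo}

\begin{proof}
We have
\[
(z_1,0)\circ_2(z_2,0)=(z_1,z_2,0)=(z_2,0)\circ_1(z_1-z_2,0),
\]
and both pairs are admissible. By Theorem \ref{comp}, products and iterates are germs of blocks at this point. By Theorem \ref{fact} and Proposition \ref{two}, every such germ is both a product and an iterate. This proves part 1. The two triple products of elements in part 2 are the values of two universal germs at this point, so they differ by a unique isomorphism.
\end{proof}

\begin{theo}[commutativity]
For $\Y_1,\Y_2$ as above, every analytic continuation of $\langle w',\Y_1(w_1,z_1)\Y_2(w_2,z_2)w_3\rangle$ to $|z_2|>|z_1|>0$ has the form $\langle w',\Y_3(w_2,z_2)\Y_4(w_1,z_1)w_3\rangle$, with intertwining operators $\Y_3,\Y_4$ independent of the vectors.
\end{theo}

\begin{proof}
Continue the block by Corollary \ref{cont}, and apply Theorem \ref{fact} to its inputs $W_1$ and $W_3$.
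\end{proof}

\begin{theo}\label{braided}
The category of $V$-modules is a braided tensor category with tensor product $\boxtimes_{P(1)}$, unit $V$ and twist $\theta=e^{2\pi iL(0)}$.
\end{theo}

\begin{proof}
We use blocks defined near the convex set of real points $z_1>\cdots>z_n$. The admissible pairs of such points also form a convex set, so these blocks can be composed without any choices. Let $U$ denote the universal block with two inputs. The action of $\boxtimes$ on morphisms is determined by $(g_1\boxtimes g_2)U=U(g_1\otimes g_2)$.

Each bracketing $b$ of $W_1\boxtimes\cdots\boxtimes W_n$ gives a composite $U_b$ of copies of $U$. By Proposition \ref{operad}, the order of composition is immaterial. By Theorem \ref{fact}, $U_b$ is universal for $n=3$, and for every $n$ {\it a module map $g$ on the bracketed product is determined by $gU_b$}. This principle also gives the naturality of all the maps below.

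{\it Pentagon.} Define the associator by $\mathcal AU_{1(23)}=U_{(12)3}$. It is the isomorphism of Theorem \ref{assoc} at positive real points, transported along the real axis. Each arrow $b\to b'$ of the pentagon sends $U_b$ to $U_{b'}$. For three of the arrows this follows by inserting $U$ into an input of the defining equation. For the other two it follows by inserting that equation into an input of $U$. So the pentagon commutes.

{\it Triangle.} Let $\Y$ have type $\binom{W_0}{V\,W}$. Then $g=\Y(\one,x)$ is constant by the derivative property, and is a module map by (\ref{commutator}). Also $\Y(v,x)=gY(v,x)$, by (\ref{Jac}) with $p=0$, $q=-1$ and $w_1=\one$. Hence the block of $Y_W$ is universal, and so is the block obtained by exchanging its inputs. We get isomorphisms $l:V\boxtimes W\to W$ and $r:W\boxtimes V\to W$ with
\[
lU(\one,w;\xi_1,0)=w=rU(w,\one;0,\xi_2).
\]
It follows that $1\boxtimes l$ and $(r\boxtimes1)\mathcal A$ both send $U_{1(23)}(w_1,\one,w_2;z_1,z_2,z_3)$ to $U(w_1,w_2;z_1,z_3)$. The homogeneous components of the former vectors span, because $1\boxtimes l$ is an isomorphism and those of the latter vectors span. So the two maps are equal.

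{\it Hexagons.} For a braid $\beta$, let $\Phi^\beta$ be the continuation of $\Phi$ along $\beta$, with the inputs relabelled in decreasing order of their new positions. Let $\kappa$ be the counterclockwise half-turn of two points. Define the braiding $\mathcal R:W_1\boxtimes W_2\to W_2\boxtimes W_1$ by $\mathcal RU_{12}=U_{21}^\kappa$. It is an isomorphism because $U_{21}^\kappa$ is universal.

Composition commutes with continuation. Therefore each arrow $b\to b'$ of a hexagon sends $U_b$ to $U_{b'}^\beta$, where $\beta$ is the braid that the arrow depicts: trivial for an associator, and a crossing of one strand with one strand or with two parallel strands for a braiding. Passing two strands at once and passing them in succession give the same braid. So both hexagons commute.

{\it Twist.} The map $\theta$ is a natural automorphism and $\theta_V=1$. By (\ref{cov}) with $t$ going once around the unit circle, $\theta U=U^{\kappa^2}(\theta\otimes\theta)$. This says that $\theta_{W_1\boxtimes W_2}=\mathcal R^2(\theta\boxtimes\theta)$.
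\end{proof}

It remains to allow arbitrary local coordinates. Let $K(n)$ be the moduli space of spheres with punctures $p_0,\dots,p_n$ and a local coordinate vanishing at each puncture. These spaces form a partial operad under sewing, which we denote by $\circ_i$. Let $\tilde K^c\to K$ be the partial operad of line bundles of central charge $c$ \cite{H3}. The element $P(z)\in K(2)$ has punctures $\infty,z,0$ and the standard coordinates.

A vertex tensor category \cite{HL2} has a bifunctor for each point of $\tilde K^c(2)$, a functor for each point of $\tilde K^c(1)$, and a unit object. Each decomposition of a point of $\tilde K^c(n)$ thus names a composite functor. Associativity, commutativity, substitution and unit isomorphisms compare different decompositions, and parallel transport compares the ends of a path. Relations among these moves must give commutative diagrams. We construct the structure in the following form.
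\begin{enumerate}
\item[(a)] For each $Q\in K(n)$, $n\ge0$, there is a functor $\boxtimes_Q$ of $n$ variables, equivariant under permutations. It is $V$ for $n=0$, and it is the identity functor for the identity of $K(1)$.
\item[(b)] There are parallel transport isomorphisms, which depend only on homotopy classes of paths and respect concatenation.
\item[(c)] There are isomorphisms $\boxtimes_Q\circ_i\boxtimes_{Q'}\to\boxtimes_{Q\circ_iQ'}$ that are associative, unital and equivariant, and commute with parallel transport.
\end{enumerate}
Pull these data back to $\tilde K^c$. By (c), the functor named by any decomposition is identified with the functor of the sewn sphere, and this supplies the required isomorphisms. Under these identifications a coherence diagram becomes parallel transport around a contractible loop, so it commutes by (b).

\begin{theo}\label{vtc}
Let $c$ be the central charge of $V$. The category of $V$-modules is a vertex tensor category of central charge $c$, in which the bifunctor over $P(z)$ is $\boxtimes_{P(z)}$.
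\end{theo}

\begin{proof}
We use the coherence theorem for balanced categories \cite{JS1}, \cite{JS2}. It attaches to each framed braid a natural isomorphism between the corresponding bracketed tensor products, compatibly with composition of braids and with cabling, including deletion of a strand. In the category of Theorem \ref{braided}, we let $\mathcal R$ represent the clockwise half-turn and $\theta$ the clockwise twist of a strand.

The positive real axis of each local coordinate of $Q$ determines a tangent ray at the puncture. A {\it marking} $\mu$ of $Q$ is an isotopy class of systems of $n$ arcs, disjoint except at $p_0$, the $j$th running from $p_j$ to $p_0$ and tangent to these rays at its ends. After small discs around the punctures are removed, a marking amounts to an identification, up to isotopy, with a standard disc with $n$ holes. The mapping class group of that surface, with the holes allowed to be permuted, is the framed braid group (cf.\ \cite[Chapter 5]{BK}). So any two markings differ by a unique framed braid.

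Markings $\mu$ of $Q$ and $\nu$ of $Q'$ give a marking $\mu\circ_i\nu$ of $Q\circ_iQ'$: prolong the arcs of $\nu$ by parallel copies of the $i$th arc of $\mu$. This operation is associative and equivariant. It corresponds to gluing one standard disc into a hole of another. Hence changing $\mu$ and $\nu$ by framed braids changes $\mu\circ_i\nu$ by their cabling.

Let $F_\mu(W_1,\dots,W_n)$ be the tensor product of the $W_j$, bracketed from the left, in the order in which the arcs reach $p_0$ from right to left. Framed braids give a transitive system of isomorphisms among the functors $F_\mu$. Let $\boxtimes_Q$ be its limit. This gives (a). Markings can be carried uniquely along paths in $K(n)$, which gives (b). For (c), use the rebracketing isomorphism $F_\mu\circ_iF_\nu\to F_{\mu\circ_i\nu}$. By compatibility with cabling, it is independent of $\mu$ and $\nu$. Each identity in (c) can therefore be tested with a single choice of markings. It then becomes a diagram of associators and unit isomorphisms, which commutes.

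Finally, mark $P(1)$ by arcs running to the right, the arc from $0$ passing above $1$. The corresponding functor $F_\mu$ is $\boxtimes$. A path from $1$ to $z$ identifies $\boxtimes$ with the functor just attached to $P(z)$. By the parallel transport of Section 3, it also identifies $\boxtimes$ with the $P(z)$-tensor product. Both transports around the clockwise unit circle equal $\mathcal R^2$. So the resulting identification is independent of the path, and we may take the two functors to be equal.
\end{proof}

The associativity isomorphisms for the spheres $P(z)$ in this structure are those of Theorem \ref{assoc}: the two families agree at positive real points and commute with parallel transport. For other local coordinates the structure is defined by the extension just given, and we assert no formula for its action on elements.

\begin{rema}
The technical statements of \cite{HL} (Theorem 3.2 and Proposition 3.5 there) also follow. The convergence of products is Theorem \ref{conv}. The convergence and extension property is read off from the iterate in Theorem \ref{assoc}, since weights are nonnegative.

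Lastly, let $W$ be a finitely generated weak $V$-module, and let $N$ be the $A$-submodule generated by its generators. Then $N$ is an $A$-module by Theorem \ref{reg}. The vectors $v_pw$ with $v\in V$ and $w\in N$ span $W$ \cite{DM}, so $Y_W$ restricts to a surjective $A$-intertwining operator on $V\otimes N$. By Proposition \ref{tensor} for $A$, $W$ is a module.

Thus the results of \cite{H2} and \cite{H4} quoted in \cite{HL} apply as well. For rational $V$ they restate convergence and associativity by saying that the sum of the irreducible modules is an intertwining operator algebra.
\end{rema}

Taking $V=L(k,0)$ and using Theorem \ref{reg}, we recover the case with which we began.

\begin{corol}
For $k\in\N$, the finite direct sums of standard modules of level $k$ for an affine Lie algebra $\hat\g$ form a vertex tensor category, and a braided tensor category with tensor product $\boxtimes_{P(1)}$. \qed
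\end{corol}

\begin{thebibliography}{TUY}
\small
\bibitem[BK]{BK} B. Bakalov and A. Kirillov, Jr., {\it Lectures on Tensor Categories and Modular Functors}, Amer. Math. Soc., 2001.
\bibitem[CL]{CL} E. A. Coddington and N. Levinson, {\it Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.
\bibitem[DL]{DL} C. Dong and J. Lepowsky, {\it Generalized Vertex Algebras and Relative Vertex Operators}, Birkh\"auser, 1993.
\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras, {\it Adv. Math.} {\bf 132} (1997), 148--166.
\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory, {\it Duke Math. J.} {\bf 86} (1997), 305--321.
\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, {\it Mem. Amer. Math. Soc.} {\bf 104} (1993).
\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, {\it Duke Math. J.} {\bf 66} (1992), 123--168.
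\bibitem[He]{He} C. Hermida, Representable multicategories, {\it Adv. Math.} {\bf 151} (2000), 164--225.
\bibitem[H1]{H1} Y.-Z. Huang, A theory of tensor products for module categories for a vertex operator algebra, IV, {\it J. Pure Appl. Algebra} {\bf 100} (1995), 173--216.
\bibitem[H2]{H2} Y.-Z. Huang, Virasoro vertex operator algebras, the (nonmeromorphic) operator product expansion and the tensor product theory, {\it J. Algebra} {\bf 182} (1996), 201--234.
\bibitem[H3]{H3} Y.-Z. Huang, {\it Two-Dimensional Conformal Geometry and Vertex Operator Algebras}, Birkh\"auser, 1997.
\bibitem[H4]{H4} Y.-Z. Huang, Intertwining operator algebras, genus-zero modular functors and genus-zero conformal field theories, {\it Contemp. Math.} {\bf 202} (1997), 335--355.
\bibitem[H5]{H5} Y.-Z. Huang, Differential equations and intertwining operators, {\it Commun. Contemp. Math.} {\bf 7} (2005), 375--400.
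\bibitem[H6]{H6} Y.-Z. Huang, $C_1$-cofiniteness and vertex tensor categories, arXiv:2509.20737.
\bibitem[HL]{HL} Y.-Z. Huang and J. Lepowsky, Intertwining operator algebras and vertex tensor categories for affine Lie algebras, {\it Duke Math. J.} {\bf 99} (1999), 113--134; arXiv:q-alg/9706028.
\bibitem[HL1]{HL1} Y.-Z. Huang and J. Lepowsky, A theory of tensor products for module categories for a vertex operator algebra, I, II, {\it Selecta Math.} {\bf 1} (1995), 699--786; III, {\it J. Pure Appl. Algebra} {\bf 100} (1995), 141--171.
\bibitem[HL2]{HL2} Y.-Z. Huang and J. Lepowsky, Tensor products of modules for a vertex operator algebra and vertex tensor categories, in {\it Lie Theory and Geometry}, Birkh\"auser, 1994, 349--383.
\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, I--VIII; Part I, arXiv:1012.4193; Part VIII, arXiv:1110.1931.
\bibitem[JS1]{JS1} A. Joyal and R. Street, The geometry of tensor calculus, I, {\it Adv. Math.} {\bf 88} (1991), 55--112.
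\bibitem[JS2]{JS2} A. Joyal and R. Street, Braided tensor categories, {\it Adv. Math.} {\bf 102} (1993), 20--78.
\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, Tensor structures arising from affine Lie algebras, I, II, {\it J. Amer. Math. Soc.} {\bf 6} (1993), 905--1011.
\bibitem[KZ]{KZ} V. G. Knizhnik and A. B. Zamolodchikov, Current algebra and Wess--Zumino model in two dimensions, {\it Nuclear Phys. B} {\bf 247} (1984), 83--103.
\bibitem[Li]{Li} H. Li, Regular representations of vertex operator algebras, I, arXiv:math/9908108.
\bibitem[Mi1]{Mi1} M. Miyamoto, $C_1$-cofiniteness and fusion products for vertex operator algebras, in {\it Conformal Field Theories and Tensor Categories}, Springer, 2014, 271--279.
\bibitem[Mi2]{Mi2} M. Miyamoto, Associativity of fusion products of $C_1$-cofinite $\N$-gradable modules of vertex operator algebra, arXiv:2105.01851.
\bibitem[MS]{MS} G. Moore and N. Seiberg, Classical and quantum conformal field theory, {\it Comm. Math. Phys.} {\bf 123} (1989), 177--254.
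\bibitem[Mo]{Mo} Y. Moriwaki, Vertex operator algebra and parenthesized braid operad, arXiv:2209.10443.
\bibitem[TK]{TK} A. Tsuchiya and Y. Kanie, Vertex operators in conformal field theory on $\mathbb P^1$ and monodromy representations of braid group, {\it Adv. Stud. Pure Math.} {\bf 16} (1988), 297--372.
\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, Conformal field theory on universal family of stable curves with gauge symmetries, {\it Adv. Stud. Pure Math.} {\bf 19} (1989), 459--566.
\end{thebibliography}

\end{document}
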